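\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\i{{\bf i}}

\begin{document}

\title{Fuchsian systems with a free pole: triangularity and the Grothendieck--Katz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear differential systems of arbitrary size $(p\times p)$ on the Riemann sphere in which one pole is transcendental over the other poles. We prove the Grothendieck--Katz conjecture for such a system if its local monodromy has simple spectrum at $\nu(p)$ or more poles, including the transcendental one. The number $\nu(p)$ depends only on $p$, and the positions of all the other poles are arbitrary. Under the same assumptions, a globally nilpotent system becomes triangular on an algebraic curve and is solved by iterated abelian integrals. If the Galois group contains ${\rm SL}_p$, it suffices that the local monodromies be non-scalar. As an application, we show that the same triangularity holds for solutions of the Schlesinger system which have rational exponents and many such poles, and are algebraic in just one of the independent variables.
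\end{abstract}

\tableofcontents

\section{Introduction}

We consider a linear differential system
\begin{equation}\label{sys}
\frac{dy}{dz}=B(z)\,y,\qquad y(z)\in\C^p,
\end{equation}
where the entries of $B$ belong to $\C[z,1/\Pi]$, with $\Pi=(z-a_1)\cdots(z-a_N)$ and the $a_i$ distinct. The main example is a Fuchsian system
\begin{equation}\label{fuchs}
\frac{dy}{dz}=\biggl(\sum_{i=1}^N\frac{B^{(i)}}{z-a_i}\biggr)y,
\end{equation}
which deforms isomonodromically when its residues solve the Schlesinger system
\begin{equation}\label{schl}
dB^{(i)}=-\sum_{j\ne i}\frac{[B^{(i)},B^{(j)}]}{a_i-a_j}\,d(a_i-a_j),\qquad i=1,\ldots,N.
\end{equation}

The existence of algebraic or algebro-geometric solutions of \eqref{sys} is expected to be decided by reduction modulo primes. Put $B_1=B$ and $B_{k+1}=B_k'+B_kB$. Let $R\subset\C$ be a finitely generated ring which contains the $a_i$ and the $(a_i-a_j)^{-1}$, and is such that $B$ has entries in $R[z,1/\Pi]$. If $\m\subset R$ is a maximal ideal of residue characteristic $\ell$, the reduction of
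$$
(d/dz-B)^\ell\equiv-B_\ell
$$
modulo $\m$ is the {\it $\ell$-curvature}. (We keep the letter $p$ for the size of the matrices.) We say that \eqref{sys} has {\it zero curvatures} if, for a suitable $R$, these matrices vanish for all $\m$. We say that it is {\it globally nilpotent} if they are all nilpotent. Both properties are invariant under rational gauge transformations and pass to subquotients of tensor constructions.

Grothendieck conjectured that all solutions of a system with zero curvatures are algebraic. N.\,Katz \cite{Ka82} proposed a stronger statement for an arbitrary system: the Lie algebra of its generic Galois group is the smallest algebraic Lie subalgebra of ${\mathfrak{gl}}_p(\C(z))$ whose reductions contain almost all the curvatures. The Bombieri--Dwork conjecture predicts that the irreducible constituents of a globally nilpotent system come from periods of algebraic varieties, see \cite{An89}.

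Our starting point is the work of V.\,Dragovi\'c, R.\,Gontsov and V.\,Shramchenko \cite{DGS}. For any number of poles, they construct triangular solutions of \eqref{schl} from periods of superelliptic curves and find polynomial and rational ones among them. The associated linear systems are integrated in \cite{APS}. For rational exponents these linear systems are globally nilpotent, wherever the poles are placed. One may ask whether this is possible for systems that are far from triangular. We show that, when the poles are numerous, the freedom to move a {\it single} pole already forces triangularity on a finite covering.

Grothendieck's conjecture is known for Gauss--Manin connections \cite{Ka72}, for rigid systems on the sphere \cite{Ka96}, and for systems whose Galois group has a solvable identity component \cite{CC,An04,Bo}. See \cite{EG1,EG2} for further classes of connections, and \cite{LL} for representations of small rank in large genus. The results closest to ours concern a {\it generic} curve, all of whose moduli are transcendental. A.\,Shankar \cite{Sh} proved that on such a curve a connection with zero curvatures has finite monodromy along every simple loop. A.\,Patel, A.\,Shankar and J.\,P.\,Whang \cite{PSW} then proved the conjecture on generic curves in rank two. In the present paper the rank is arbitrary and only one transcendental parameter is needed. In exchange, the number of poles has to be large compared with the rank.

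The main result is Theorem \ref{main} in Section \ref{s_main}. It establishes the three conjectures above for this class of systems. The proof compares two statements about loops which enclose the free pole and one other pole. By Proposition \ref{collide}, global nilpotence makes the monodromy along all these loops quasi-unipotent; here we adapt Shankar's idea of degeneration. By Theorem \ref{loops}, which is proved in Section \ref{s_loops}, this cannot happen for a representation with many punctures and a semisimple Zariski closure. Section \ref{s_schl} contains the application to the Schlesinger system, Theorem \ref{thm_schl}.

\section{Systems with a free pole}

\subsection{Admissible poles and the main theorem}\label{s_main}

Let $G\subset{\rm GL}_p(\C)$ be the differential Galois group of \eqref{sys}, let $G^0$ be its identity component, and let $M_j\in G$ be a local monodromy matrix at $a_j$. We call the pole $a_N$ {\it free} if it is transcendental over ${\mathbb Q}(a_1,\ldots,a_{N-1})$. This puts no restriction on the other poles or on the remaining coefficients of $B$.

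A set $J\subset\{1,\ldots,N\}$ containing $N$ is called {\it admissible} in each of the following cases:
\begin{enumerate}
\item[(a)] every $M_j$, $j\in J$, has $p$ distinct eigenvalues;
\item[(b)] $G\supset{\rm SL}_p(\C)$, and every $M_j$, $j\in J$, is non-scalar;
\item[(c)] the quotient of $G$ by its centre is a connected simple group of adjoint type, and every $M_j$, $j\in J$, is diagonalizable and non-central.
\end{enumerate}
Case (a) involves no assumption on $G$. For a Fuchsian system it says that the eigenvalues of each $B^{(j)}$, $j\in J$, are distinct modulo integers.

\begin{theorem}\label{main}
For every $p$ there is a number $\nu(p)$ with the following property. Let the pole $a_N$ of system \eqref{sys} be free, and let there be an admissible set $J$ with $|J|\geqslant\nu(p)$.
\begin{enumerate}
\item[\rm (i)] If the system has zero curvatures, then all its solutions are algebraic.
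\item[\rm (ii)] If the system is globally nilpotent, then $G^0$ is unipotent. Thus its irreducible constituents have finite monodromy, and over a finite extension of $\C(z)$ it is gauge equivalent to a strictly triangular system.
\item[\rm (iii)] Katz's conjecture holds for the system, whatever its curvatures are.
\end{enumerate}
\end{theorem}

In cases (b) and (c), assertion (ii) says that the system is never globally nilpotent.

\begin{remark}{\rm
Neither the freedom of $a_N$ nor a lower bound for $|J|$ can be omitted in (ii). The Picard--Fuchs system of the Legendre family is globally nilpotent, and its Galois group contains ${\rm SL}_2$. A M\"obius transformation moves its three singular points to $0,1,x$ with $x$ transcendental. Its pull-back by $z\mapsto z^n$ has non-scalar monodromy at all the $n$-th roots of unity.

Our proof does not give a numerical value of $\nu(p)$. It says nothing about systems with few poles, or with all poles algebraic.}
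\end{remark}

\begin{example}{\rm
Take a triangular system from \cite[Th.~1]{DGS} with rational exponents whose common difference has denominator at least $p$. Then $J=\{1,\ldots,N\}$ is admissible of type (a). The diagonal of each curvature vanishes, so the system is globally nilpotent for every $N$. Its solutions involve abelian integrals on a superelliptic curve and are in general transcendental. Hence ``unipotent'' cannot be replaced by ``trivial'' in (ii).}
\end{example}

We use the following three known results. A matrix is {\it quasi-unipotent} if its eigenvalues are roots of unity.
\begin{itemize}
\item[(K)] A globally nilpotent system has regular singular points and quasi-unipotent local monodromy \cite[Th.~13.0]{Ka70}. In particular, its monodromy group is Zariski dense in its Galois group.
\item[(A)] If a system has zero curvatures and the identity component of its Galois group is solvable, then this group is finite (\cite{An04}; see \cite{CC} for rank one and \cite{Bo} for number fields).
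\item[(L)] An irreducible subvariety of $(\C^*)^n$ in which the torsion points are Zariski dense is a translate of a subtorus \cite{La}.
\end{itemize}

\subsection{The local structure at a collision of two poles}

\begin{proposition}\label{collide}
Let system \eqref{sys} be globally nilpotent, and let $a_N$ be free. Let $\Delta\subset\C$ be a Jordan domain which contains $a_N$ and $a_j$, $j<N$, and has no other $a_i$ in its closure. Then the monodromy along $\gamma=\partial\Delta$ is quasi-unipotent.
\end{proposition}

{\it Proof.} Choose a cyclic vector with polynomial entries. It gives a gauge matrix $T$ over $\C[z,1/\Pi]$ which brings $B$ to a companion matrix $\widetilde B$. Let $\delta(z)\ne0$ be the numerator of $\det T$. We enlarge $R$ so that $T$ and $\delta$ are defined over it.

A finitely generated ring is a Jacobson ring. Therefore the curvature stays nilpotent after any homomorphism from $R$ to a field of positive characteristic.

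{\it Step 1. A one-parameter family.} Let $F$ be the algebraic closure of ${\mathbb Q}(a_1,\ldots,a_{N-1})$ in $\C$. The ring generated by $F$ and $R$ defines a geometrically irreducible variety over $F$. On it, $a_N$ is a non-constant function, and the inclusion $R\subset\C$ is a complex point. Take an irreducible complex curve through this point on which $a_N$ is non-constant, and normalize it.

We obtain a smooth affine curve $\mathcal C$, a homomorphism $R\to{\mathcal O}(\mathcal C)$, and a point $s_0\in\mathcal C$ at which the given system is recovered. Along $\mathcal C$ the poles $a_1,\ldots,a_{N-1}$ are constant, while $a_N$ is a non-constant function $x$.

Extend $x$ to a finite map from the compactification $\overline{\mathcal C}$ to ${\mathbb{CP}}^1$. The component $\Omega$ of $x^{-1}(\Delta)$ containing $s_0$ is mapped onto $\Delta$, so it contains a point $s_1$ with $x(s_1)=a_j$. The characteristic polynomial of the monodromy along $\gamma$ is holomorphic on the connected set $\Omega\cap\mathcal C$. It is thus enough to prove that a fixed power of this monodromy is unipotent at all points close to $s_1$.

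{\it Step 2. Expansion at the collision.} Let $t$ be a rational function on $\overline{\mathcal C}$ which is a local parameter at $s_1$. The generators of $R$ expand into algebraic Laurent series in $t$. By Eisenstein's theorem, the coefficients of these series lie in a finitely generated ring $R_1\subset\C$.

Let $\delta_0(z)$ be the first non-zero coefficient in the $t$-expansion of $\delta$. We may assume that the leading coefficient of $\delta_0$ is invertible in $R_1$. Put
$$
h=\delta_0(z)\prod_{i<N}(z-a_i),\qquad {\mathcal A}=R_1[z,1/h].
$$
Since $x=a_j+O(t)$, both $z-x$ and $\delta$ are invertible in ${\mathcal A}((t))$. Hence $\widetilde B$ has entries in ${\mathcal A}((t))$. For every maximal ideal $\m\subset R_1$, apply the initial remark to the homomorphism $R\to(R_1/\m)((t))$. This gives:
\begin{equation}\label{nilp}
\mbox{the curvature of $\widetilde B$ over $({\mathcal A}/\m{\mathcal A})((t))$ has characteristic polynomial $\lambda^p$.}
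\end{equation}

{\it Step 3. The matrix $\widetilde B$ has no pole at $t=0$.} Write the scalar equation as
$$
y^{(p)}=f_1y^{(p-1)}+\ldots+f_py,
$$
and suppose that $s=\max_i(-{\rm ord}_tf_i/i)$ is positive. After substituting $t^{p!}$ for $t$, we may assume that $s$ is an integer. In the unknowns $t^{si}y^{(i)}$, $0\leqslant i<p$, the coefficient matrix is $t^{-s}(C_0+O(t))$. Here $C_0$ is a companion matrix over $\mathcal A$ with a non-zero last row, so it is not nilpotent.

The $\ell$-curvature equals $-t^{-s\ell}(C_0^\ell+O(t))$. By \eqref{nilp}, the matrix $C_0$ is nilpotent modulo every $\m$. It is then nilpotent, which is a contradiction.

Choose a small circle around $a_j$, lying in $\Delta$, such that $h$ has no zeros other than $a_j$ on or inside it. The matrix $\widetilde B(z,t)$ is holomorphic for $z$ near this circle and $t$ near $0$. Let $M(t)$ be its monodromy along the circle. For small $t\ne0$, it is conjugate to the monodromy of the original family along $\gamma$.

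By \eqref{nilp}, the system with the matrix $\widetilde B(z,0)$ is globally nilpotent. By (K), it has a regular singular point at $a_j$, and $M(0)^m$ is unipotent for some $m\geqslant1$.

{\it Step 4. The eigenvalues of $M(t)$ are constant.} Fix $K\geqslant1$ and reduce the system modulo $t^K$, so that its coefficients lie in $\Lambda(z)$, where $\Lambda=\C[t]/(t^K)$. Regarded over $\C$, this is a system of size $pK$ which is an iterated extension of the system $\widetilde B(z,0)$. Hence it is regular singular at $a_j$.

Write its monodromy as $M=e^{2\pi\i E}$, where $E$ is a polynomial in $M$ with complex coefficients. Let $E=E_s+E_n$ be the Jordan decomposition of $E$ as a $\C$-linear operator. Both parts are polynomials in $E$, and so belong to ${\rm Mat}(p,\Lambda)$. The eigenvalues of $mE_s$ are integers, whence $M^m=e^{2\pi\i mE_n}$.

Put $w=z-a_j$. A fundamental matrix has the form $P(z)w^E$, where $P^{\pm1}$ are meromorphic at $a_j$. Use a sufficiently long truncation of the Laurent series of $P$ as a rational gauge transformation. It brings the system to the form
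$$
w\,\frac{dy}{dz}=C(z)\,y,\qquad C(a_j)=E,
$$
with $C$ rational and regular at $a_j$.

All these data are defined over a finitely generated ring $R_2\supset R_1$. Inverting finitely many elements of $R_2$, we arrange that the gauge transformation and the value $C(a_j)$ can be reduced modulo every maximal ideal, and that $E_s^\ell\equiv E_s$ and $E_n^\ell\equiv0$. In characteristic $\ell$ one has
$$
w^\ell\Bigl(\frac d{dz}-\frac Cw\Bigr)^{\ell}=\Bigl(w\frac d{dz}-C\Bigr)^{\ell}-\Bigl(w\frac d{dz}-C\Bigr).
$$
The value of this matrix at $w=0$ is $E-E^\ell\equiv E_n$. By \eqref{nilp}, the characteristic polynomial of the $(p\times p)$-matrix $E_n$ equals $\lambda^p$ modulo every maximal ideal of $R_2$. It therefore equals $\lambda^p$ in $\Lambda[\lambda]$.

Newton's identities now give ${\rm tr}\,E_n^i=0$ for $i\geqslant1$. Consequently, ${\rm tr}\,M(t)^{mi}\equiv p\pmod{t^K}$ for all $i\geqslant1$. As $K$ is arbitrary, ${\rm tr}\,M(t)^{mi}=p$, and $M(t)^m$ is unipotent for all small $t$. {\hfill$\Box$}

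\subsection{Semisimple quotients of the Galois group}

Let $\g\ne0$ be a complex semisimple Lie algebra, let $H={\rm Aut}\,\g$, and let $H^0$ be the group of inner automorphisms. We call a subgroup $\Gamma\subset H$ {\it large} if its Zariski closure contains $H^0$ and it permutes the simple ideals of $\g$ transitively. We call a pair $(u,v)\in H^2$ {\it variable} if the characteristic polynomial of $u\,gvg^{-1}$ on $\g$ is a non-constant function of $g\in H^0$.

\begin{lemma}\label{quot}
Let $J$ be admissible, and let $G'$ be a quotient of $G$ whose identity component is not solvable. Then there are $\g$ with $\dim\g\leqslant p^2$ and a homomorphism $G'\to H$ with large image such that, for every $j\in J$, the images of any conjugates of $M_N$ and $M_j$ in $G$ form a variable pair.
\end{lemma}

{\it Proof.} The group $G'$ permutes the simple ideals of the quotient of its Lie algebra by the radical. Let $\g$ be the sum of the ideals in one orbit. The image of $G'$ in $H$ is large. Denote by $u,v$ the images of the two conjugates.

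(a) A matrix with distinct eigenvalues acts semisimply on ${\rm Lie}\,G$, and its centralizer in $G$ is diagonalizable. Hence each of the fixed subalgebras $\g^u$, $\g^v$ lies in a Cartan subalgebra.

Every Cartan subalgebra $\mathfrak t$ meets one of its conjugates trivially. Indeed, let $e$ be the sum of the simple root vectors. If $X$ and $\exp({\rm ad}\,e)X$ both lie in $\mathfrak t$, then $[e,X]=0$, and so $X=0$. After conjugating $v$ by an element of $H^0$, we may thus assume that $\g^u\cap\g^v=0$.

Consider the map $(g_1,g_2)\mapsto g_1ug_1^{-1}g_2vg_2^{-1}$. The image of its differential at $(1,1)$ is $(1-u)\g+u(1-v)\g$. The orthogonal complement of this space with respect to the Killing form is $\g^u\cap\g^v=0$. So the image of the map is dense in a component of $H$.

The characteristic polynomial is non-constant on every component of $H$. To see this, multiply the diagram automorphism in that component by the elements of the principal one-parameter subgroup, with which it commutes. Hence $(u,v)$ is variable.

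(b) Here $\g={\mathfrak{sl}}_p$. For non-scalar matrices $U,V$, the function ${\rm tr}(UgVg^{-1})$ is non-constant on ${\rm SL}_p$. Indeed, the conjugates of the traceless part of $V$ span ${\mathfrak{sl}}_p$, and their average over ${\rm SU}(p)$ is zero. The determinant of $UgVg^{-1}$ is constant, so some ratio of its eigenvalues varies.

(c) Here $\g$ is simple, and $u,v$ are non-trivial semisimple elements of $H^0$. Conjugate them into one maximal torus. The short roots generate the root lattice and form one orbit of the Weyl group. (If all the roots have the same length, we call them short.) We may therefore assume that $\alpha(u)\ne1$ and $\alpha(v)\ne1$ for the same root $\alpha$. Now apply (b) to the subalgebra ${\mathfrak{sl}}_2$ of this root. {\hfill$\Box$}

Put $X=\C\setminus\{a_1,\ldots,a_N\}$. The next theorem is purely topological.

\begin{theorem}\label{loops}
There is a number $\nu(\g)$ with the following property. Let $\rho:\pi_1(X)\to H$ have large image, and let $J\ni N$ be a set with $|J|\geqslant\nu(\g)$. Suppose that $(\rho(\xi),\rho(\eta))$ is variable for all loops $\xi$ around $a_N$ and $\eta$ around $a_j$, $j\in J\setminus\{N\}$. Then there is a simple closed curve $\gamma$, enclosing exactly $a_N$ and one $a_j$ with $j\in J\setminus\{N\}$, such that
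\begin{enumerate}
\item[\rm (i)] $\rho(\gamma)$ is not quasi-unipotent;
\item[\rm (ii)] the image of the fundamental group of the exterior of $\gamma$ has trivial centralizer in $H$.
\end{enumerate}
\end{theorem}

We prove it in Section \ref{s_loops}. There are finitely many $\g$ with $\dim\g\leqslant p^2$, and we define $\nu(p)$ as the maximum of $\nu(\g)$ over them, with $\nu(1)=1$.

\subsection{Proof of Theorem \ref{main}}

Let $W$ be a subquotient of a tensor construction on system \eqref{sys}. Its Galois group $G'$ is a quotient of $G$. It defines a connection on $X$, and algebraic vector bundles on $X$ are trivial. So $W$ can itself be written in the form \eqref{sys}, with the same points $a_i$. We claim:
\begin{equation}\label{claim}
\mbox{if $W$ is globally nilpotent, then the identity component of $G'$ is solvable.}
\end{equation}
Suppose otherwise, and compose the monodromy of $W$ with the homomorphism $G'\to H$ of Lemma \ref{quot}. By (K), the resulting representation $\rho$ has large image. Theorem \ref{loops} gives a curve $\gamma$ for which $\rho(\gamma)$ is not quasi-unipotent. But the monodromy of $W$ along $\gamma$ is quasi-unipotent by Proposition \ref{collide}, and homomorphisms of algebraic groups preserve this property. This proves \eqref{claim}.

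By \eqref{claim} and (A), every such $W$ with zero curvatures has a finite Galois group. In particular, (i) holds.

If \eqref{sys} is globally nilpotent, then $G^0$ is solvable by \eqref{claim}. Over a finite extension of $\C(z)$, the semisimplification of the system is then a direct sum of systems of size one. Its curvatures are diagonal and nilpotent, hence zero. So its Galois group is finite, which means that $G^0$ is unipotent. This proves (ii).

For (iii) we follow the argument of \cite[\S10]{Ka82}. It is shown in that paper that the Lie algebra of the generic Galois group contains almost all the curvatures. Let $\mathfrak c$ be any algebraic Lie subalgebra with this property. By Chevalley's theorem, $\mathfrak c$ is the stabilizer of a line $\C(z)v$ in a tensor construction. Let $W$ be the span of $v$ and its covariant derivatives.

For almost all $\m$, the curvature $\psi$ satisfies $\psi v=fv$. Since $\psi$ commutes with the connection, the coefficients of its characteristic polynomial are functions of $z^\ell$. For $\ell$ larger than the degree of this polynomial, the eigenvalue $f$ is also a function of $z^\ell$. Hence $\psi$ acts on all of $W$ as the scalar $f$.

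Thus ${\rm End}\,W$ has zero curvatures, and so its Galois group is finite. The Lie algebra of the generic Galois group of \eqref{sys} therefore acts on $W$ by scalars. It preserves the line $\C(z)v$ and so lies in $\mathfrak c$. This proves Theorem \ref{main}. {\hfill$\Box$}

\section{Simple loops on a sphere with many punctures}\label{s_loops}

We first show that quasi-unipotence along certain loops implies a polynomial equation whose degree depends only on $\g$. It matters that the degree is independent of the orders of the roots of unity. We then show that, with many punctures, some of these loops violate the equation.

Equations in roots of unity were used in this subject by O.\,Lisovyy and Yu.\,Tykhyy \cite{LT}. The second step is in the spirit of the escape from subvarieties of \cite{EMO} and of the use of redundant generators in \cite{Gi}.

\subsection{An equation of bounded degree}

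Fix $k$ such that $2^k-1>(k+2)\dim\g$. For $g_1,\ldots,g_k\in H^0$ and a non-empty set $I\subset\{1,\ldots,k\}$, let $g_I$ be the product of the $g_i$, $i\in I$, in increasing order. Denote by $\chi_I$ the characteristic polynomial of $u\,g_Ivg_I^{-1}$ on $\g$.

Let $\widetilde H$ be the simply connected covering group of $H^0$. We regard the roots of $\chi_I$ as algebraic functions on $\widetilde H^k$.

\begin{lemma}\label{rank}
Let $(u,v)$ be variable. Then the roots of all the $\chi_I$ generate, modulo constants, a multiplicative group of rank at least $2^k-1$.
\end{lemma}

{\it Proof.} Let $\chi(g)$ be the characteristic polynomial of $u\,gvg^{-1}$, $g\in\widetilde H$. Its constant term is $\pm1$. Its roots are multivalued holomorphic functions outside a hypersurface $D\subset\widetilde H$. Modulo constants, their germs generate a torsion-free abelian group $L$, and $L\ne0$ by assumption.

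The group $\pi_1(\widetilde H\setminus D)$ acts on $L$ non-trivially. Suppose it did not. Then the product of all the branches of a root $\lambda$ would be a constant multiple of a power of $\lambda$. This product is a regular function without zeros on a semisimple group, and so is constant. Every root would then be constant, which is false.

Since $\widetilde H$ is simply connected, $\pi_1(\widetilde H\setminus D)$ is generated by small loops around the components of $D$. Hence a small loop around some component $D_0$ acts on $L$ non-trivially.

Let $\pi_I:\widetilde H^k\to\widetilde H$ be the map $(g_1,\ldots,g_k)\mapsto g_I$. For $I\ne I'$, the words $g_I,g_{I'}$ are part of a basis of the free group on $g_1,\ldots,g_k$:
\begin{itemize}
\item if neither set contains the other, replace a letter of $I\setminus I'$ by $g_I$ and a letter of $I'\setminus I$ by $g_{I'}$;
\item if $I\subset I'$, replace a letter of $I'\setminus I$ by $g_{I'}$ and then a letter of $I$ by $g_I$.
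\end{itemize}
So, in suitable coordinates, $(\pi_I,\pi_{I'})$ is the projection onto two of the factors.

Take a small loop $\sigma_I$ around $\pi_I^{-1}(D_0)$ at a general point. It acts non-trivially on $\pi_I^*L$, and trivially on $\pi_{I'}^*L$ for every $I'\ne I$. Choose $\lambda_I\in\pi_I^*L$ which is moved by $\sigma_I$. Applying $\sigma_I-1$ to a linear relation between the $\lambda_I$, written additively, shows that the coefficient of $\lambda_I$ is zero. Thus these $2^k-1$ elements are independent. {\hfill$\Box$}

\begin{lemma}\label{equation}
There is a finite-dimensional space $V_0$ of regular functions on $H^0$, depending only on $\g$, with the following property. For every variable pair $(u,v)$ there is a non-zero function $\Phi\in V_0^{\otimes k}$ which vanishes at all points $(g_1,\ldots,g_k)$ where every $u\,g_Ivg_I^{-1}$ is quasi-unipotent.
\end{lemma}

{\it Proof.} Let ${\mathcal T}\subset H^2\times(H^0)^k$ be the set where all these elements are quasi-unipotent. Let $Z\subset H^2$ be an irreducible closed subset containing a variable pair. We show that $\mathcal T$ is not Zariski dense in $Z\times(H^0)^k$.

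Let $Y$ be the normalization of $Z\times\widetilde H^k$ in the splitting field of all the $\chi_I$. The roots are invertible regular functions on $Y$ and define a morphism from $Y$ to a torus. If $\mathcal T$ were dense, the torsion points would be dense in the closure of the image. By (L), this closure would be a translate of a subtorus. The roots would then generate, modulo constants, a group of rank at most
$$
\dim Y\leqslant(k+2)\dim\g<2^k-1.
$$
This rank cannot increase when we restrict to an irreducible subvariety of $Y$ which covers $\{(u,v)\}\times\widetilde H^k$. For a variable pair $(u,v)\in Z$, this contradicts Lemma \ref{rank}.

Thus some non-zero regular function on $Z\times(H^0)^k$ vanishes on $\mathcal T$. It provides the required $\Phi$ for all $(u,v)$ outside a proper closed subset of $Z$. Begin with the components of $H^2$ and repeat the argument on the components of the exceptional subsets. By Noetherian induction, only finitely many functions are used in all. Their specializations lie in $V_0^{\otimes k}$ for one finite-dimensional space $V_0$. {\hfill$\Box$}

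Extend the functions in $V_0$ by zero to the other components of $H$. Let $V$ be a finite-dimensional space of regular functions on $H$ which contains them, contains the matrix entries of the action on $\g$, and is stable under right translations. Then $H$ acts faithfully on $V$, and we regard $H$ as a subset of ${\rm End}\,V$. The formula $f(h)=(hf)(1)$ extends each $f\in V$ to a linear form on ${\rm End}\,V$. Hence each $\Phi$ of Lemma \ref{equation} extends to a multilinear form on $({\rm End}\,V)^k$. Put
$$
d=(\dim V)^4,\qquad \nu(\g)=(k+1)d+2.
$$

\subsection{Redistribution of the generators}

Two tuples of elements of a group are {\it equivalent} if they are related by the Hurwitz moves
$$
(\ldots,x,y,\ldots)\longmapsto(\ldots,xyx^{-1},x,\ldots)
$$
and their inverses. Equivalent tuples generate the same group. By Artin's theorem, any two distinguished systems of loops in a punctured disc are equivalent.

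Fix a large subgroup $\Gamma\subset H$. It acts on ${\rm End}\,V$ by conjugation, and these operators span an algebra of dimension at most $d$. We call a tuple of elements of $\Gamma$ {\it full} if its entries generate this whole algebra. A full tuple has the same invariant subspaces and the same fixed vectors in ${\rm End}\,V$ as $\Gamma$. In particular, its centralizer in $H$ is trivial.

\begin{lemma}\label{extract}
Let $\tau$ be a full tuple with more than $d$ entries different from $1$. Let $U\subset{\rm End}\,V$ be a subspace which is not stable under right multiplication by $H^0$. Then $\tau$ is equivalent to a tuple $(y,\tau')$ such that $\tau'$ is full and $Uy\not\subset U$.
\end{lemma}

{\it Proof.} Consider the closed subgroup $P=\{h\in H: Uh=U\}$, and suppose that the assertion is false. Then $y\in P$ whenever $\tau$ is equivalent to $(y,\tau')$ with $\tau'$ full. We shall deduce that $H^0\subset P$.

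Start with the entries of $\tau$ different from $1$. Delete, one at a time, any entry whose operator on ${\rm End}\,V$ does not lie in the unital algebra generated by the other remaining entries. Each deletion lowers the dimension of the generated algebra. So the process stops at a non-empty subtuple $\kappa$, in which the operator of each entry lies in the algebra generated by the others. Move the entries of $\kappa$ to the front of $\tau$, leaving their values unchanged.

{\it Step 1.} Suppose that $\tau$ is equivalent to a tuple which begins with a simultaneous conjugate $(y_1,\ldots,y_r)$ of $\kappa$. We claim that all the $y_i$ lie in $P$.

Deleting $y_i$ leaves a full tuple. Moving $y_i$ to the front, with all the other entries unchanged, turns it into
$$
(y_1\cdots y_{i-1})\,y_i\,(y_1\cdots y_{i-1})^{-1}.
$$
This element therefore belongs to $P$. By induction on $i$, so does $y_i$.

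{\it Step 2.} Let $\Gamma'$ be the group generated by $\tau$. We claim that $P$ contains all the $\Gamma'$-conjugates of the entries of $\kappa$.

Realize $\tau$ as the monodromy of a distinguished system of loops in a punctured disc, with the base point on the boundary. The punctures of $\kappa$ lie in a smaller closed disc $D$. Let $\alpha$ be a path from the base point to a fixed point of $\partial D$, which otherwise avoids $D$ and the punctures. Denote by $\Gamma_\alpha\subset\Gamma'$ the monodromy group of $D$ transported along $\alpha$. The groups $\Gamma_\alpha$ generate the normal closure of $\kappa$ in $\Gamma'$. So it suffices to prove that $\Gamma_\alpha\subset P$ for all $\alpha$.

We may assume that $\alpha$ has only transversal double points, and we use induction on their number. If $\alpha$ is simple, the loops of $D$ transported along $\alpha$ begin a distinguished system. Then Step 1 applies.

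Otherwise, let $\alpha(t_1)=\alpha(t_2)$, $t_1<t_2$, be the double point with the largest $t_2$. The final part $\alpha(t_2,1]$ contains no double points. Form two new paths:
\begin{itemize}
\item $\alpha'$ is $\alpha[0,t_1]$ followed by $\alpha[t_2,1]$;
\item $\alpha''$ is obtained from $\alpha$ by pushing the strand through $\alpha(t_1)$ along $\alpha[t_2,1]$ and over the disc $D$.
\end{itemize}
Both have fewer double points than $\alpha$. Up to homotopy,
$$
\alpha''=\bigl(\alpha'\,(\partial D)^{\pm1}\,\alpha'^{-1}\bigr)\,\alpha.
$$
Hence $\Gamma_\alpha$ is conjugate to $\Gamma_{\alpha''}$ by an element of $\Gamma_{\alpha'}$. Both of the latter groups lie in $P$ by induction, and so does $\Gamma_\alpha$.

{\it Step 3.} Let ${\mathcal N}\subset{\rm End}\,V$ be the linear span of the normal closure of $\kappa$ in $\Gamma'$. By Step 2, $U{\mathcal N}\subset U$. The space $\mathcal N$ is stable under conjugation by $\Gamma'$. Since $\tau$ is full, it is stable under conjugation by $\Gamma$. Thus $P$ contains a non-trivial normal subgroup of $\Gamma$, and hence also its Zariski closure $Q$.

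The group $Q$ is normalized by $H^0$, and no non-trivial element of $H$ centralizes $H^0$. Taking commutators with $H^0$ shows that $\dim Q>0$. The Lie algebra of $Q$ is thus a non-zero $\Gamma$-stable ideal of $\g$. It equals $\g$, because $\Gamma$ is large. Therefore $H^0\subset P$, contrary to the assumption on $U$. {\hfill$\Box$}

\subsection{Proof of Theorem \ref{loops}}

Choose a distinguished system of loops $\xi_0,\xi_1,\ldots,\xi_N$ with product $1$. Here $\xi_0$ goes around $a_N$, and the other loops go around $a_1,\ldots,a_{N-1},\infty$. Put $u=\rho(\xi_0)$, and let $\Gamma$ be the image of $\rho$. The tuple $(\rho(\xi_1),\ldots,\rho(\xi_N))$ generates $\Gamma$, so it is full.

We apply Hurwitz moves to this tuple. Call an entry {\it marked} if it corresponds to a point $a_j$ with $j\in J\setminus\{N\}$. Every marked entry forms a variable pair with $u$, and in particular differs from $1$. There are at least $(k+1)d+1$ marked entries.

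Let $U=\C\cdot1$. As long as $U$ is not stable under right multiplication by $H^0$, we split off an element $y$ by Lemma \ref{extract}, replace $U$ by $U+Uy$, and continue with the remaining full tuple. After fewer than $d$ steps we obtain a segment whose ordered subproducts span a space containing $H^0$.

Repeat this construction $k$ times, starting each time from $U=\C\cdot1$. Fewer than $kd$ entries are split off in all, so more than $d$ marked entries remain at every stage.

The last remaining full tuple contains a full subtuple with at most $d$ entries. Take a marked entry outside this subtuple and move it to the front, keeping the other entries unchanged. We arrive at a tuple
$$
(\sigma_1,\ldots,\sigma_k,\,v,\,\tau'),
$$
where $\sigma_1,\ldots,\sigma_k$ are the segments, $v$ is marked, and $\tau'$ is full.

Let $\Phi$ be the function given by Lemma \ref{equation} for the pair $(u,v)$. It is multilinear and is not identically zero on $(H^0)^k$. Hence $\Phi(g_1,\ldots,g_k)\ne0$ for some ordered subproducts $g_i$ of the segments $\sigma_i$. Since $\Phi$ was extended by zero, all the $g_i$ lie in $H^0$. By Lemma \ref{equation}, the element $u\,g_Ivg_I^{-1}$ is not quasi-unipotent for some $I$.

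The element $g_I$ is an ordered subproduct of $(\sigma_1,\ldots,\sigma_k)$. Move $v$ to the front, passing the entries $y$ of the segments one at a time. If $y$ occurs in $g_I$, use the move $(y,v)\mapsto(yvy^{-1},y)$. Otherwise use $(y,v)\mapsto(v,v^{-1}yv)$. The resulting tuple begins with $g_Ivg_I^{-1}$ and still ends with $\tau'$.

This tuple is the monodromy of a distinguished system $\xi_0,\xi_1',\ldots,\xi_N'$. The product $\xi_0\xi_1'$ is represented by a simple closed curve $\gamma$ which encloses exactly $a_N$ and the point $a_j$ corresponding to $v$. We have $\rho(\gamma)=u\,g_Ivg_I^{-1}$, which gives (i). The group of the exterior of $\gamma$ is generated by $\xi_2',\ldots,\xi_N'$. Its image contains the full tuple $\tau'$, which gives (ii). {\hfill$\Box$}

\section{Application to Schlesinger and Garnier systems}\label{s_schl}

Solutions of \eqref{schl} continue meromorphically to the universal covering of the space of pole positions \cite{Ma}. Algebraic solutions give finite braid group orbits of monodromy representations, see \cite{Co}. For $p=2$ such orbits are classified in \cite{LT,Ty,LLL,BM}. These classifications use the whole braid group, that is, algebraicity in all the variables. Theorem \ref{loops} allows us to treat an arbitrary $p$ using only one variable.

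\begin{theorem}\label{thm_schl}
Let $B^{(1)}(a),\ldots,B^{(N)}(a)$ be a solution of \eqref{schl} which is holomorphic near $a^0$. Suppose that system \eqref{fuchs} at $a^0$ has an admissible set $J$ with $|J|\geqslant\nu(p)$, and that the eigenvalues of each $B^{(j)}$, $j\in J$, have rational differences.

Suppose further that, with $a_1,\ldots,a_{N-1}$ fixed at their initial values, the solution is an algebraic or merely a finitely branched function of $a_N$. Then $G^0$ is solvable. In other words, system \eqref{fuchs} becomes triangular over a finite extension of $\C(z)$.
\end{theorem}

{\it Proof.} The system is Fuchsian, so its monodromy group is Zariski dense in $G$. Suppose that $G^0$ is not solvable. Lemma \ref{quot}, applied to $G'=G$, gives a representation $\rho$ satisfying the assumptions of Theorem \ref{loops}. Let $\gamma$ be the curve provided by that theorem. Write $\rho(\gamma)=uv$, where $u,v$ are the images of the loops around the two poles inside $\gamma$. They are quasi-unipotent, by the assumption on the eigenvalues.

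Moving $a_N$ once around $a_j$ inside $\gamma$ changes the monodromy representation by the Dehn twist along $\gamma$. The twist fixes the exterior generators and conjugates the two interior ones by $\gamma^{\pm1}$. Since the solution is finitely branched, the $m$-th power of the twist, for some $m\geqslant1$, changes the monodromy representation by conjugation with a matrix $C\in{\rm GL}_p(\C)$.

The matrix $C$ normalizes $G$. After replacing $m$ by a multiple and $C$ by the corresponding power, we may assume that $C$ preserves each simple ideal of the semisimple quotient of ${\rm Lie}\,G$. It then defines an element of $H$. This element commutes with the exterior generators, so it is trivial by Theorem \ref{loops}\,(ii). Consequently, $(uv)^m$ commutes with $u$ and $v$.

Let $\g_\lambda\subset\g$ be a generalized eigenspace of $(uv)^m$, with eigenvalue $\lambda$. It is stable under $u$ and $v$, and
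$$
\lambda^{\dim\g_\lambda}=\bigl(\det u|_{\g_\lambda}\cdot\det v|_{\g_\lambda}\bigr)^m
$$
is a root of unity. Thus $uv$ is quasi-unipotent, contrary to Theorem \ref{loops}\,(i). {\hfill$\Box$}

\begin{example}{\rm
For $p=2$, either $G^0$ is solvable or $G\supset{\rm SL}_2(\C)$. In the second case any set of poles with non-scalar monodromy which includes $a_N$ is admissible.

Consider a traceless $(2\times2)$-solution of \eqref{schl}, as it appears in the theory of Garnier systems. Suppose that $\nu(2)$ or more of its poles, including $a_N$, have rational exponents and non-scalar monodromy. If the solution is algebraic in $a_N$ alone, then its monodromy is triangular, dihedral or finite. The solutions underlying the algebraic Garnier solutions of \cite[\S5]{DGS} are triangular and exist for arbitrarily many poles. So the triangular alternative cannot be removed.}
\end{example}

\end{document}
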